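\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\subjclass[2020]{11A55, 11K50, 28A80}
\thanks{{\it Keywords}: continued fractions, exponent of convergence,
Hausdorff dimension}

\title[Restricted, slowly growing partial quotients]
{A counting proof of Takahasi's theorem on\\
restricted, slowly growing partial quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H. Takahasi (2023) considered the irrationals whose partial quotients
$a_n$ lie in a given infinite set $B\subset\mathbb N$, tend to infinity,
and never exceed a given function $f(n)\geq\min B$ that tends to infinity.
He proved that they form a set of Hausdorff dimension $\tau(B)/2$, one half
of the exponent of convergence of $B$. We give a short, self-contained
proof. The lower bound is obtained by drawing each $a_n$ uniformly from a
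set $B\cap[N/2,N)$ with many elements. No ergodic theory, pressure
function, distortion bound or estimate of gaps is needed.
\end{abstract}

\maketitle

\section{Introduction}
Write $\mathbb I=(0,1)\setminus\mathbb Q$ and $\mathbb N=\{1,2,\ldots\}$.
The {\it partial quotients} of $x\in\mathbb I$ are the integers
$a_n(x)\in\mathbb N$ in the expansion
$x=[a_1(x),a_2(x),\ldots]=1/(a_1(x)+1/(a_2(x)+\cdots))$.
By a theorem of Good \cite[Theorem~1]{Goo41}, the condition
$a_n(x)\to\infty$ defines a set whose Hausdorff dimension $\dim_H$
is $1/2$.

Hirst \cite{Hir73} asked what happens when the partial quotients must also
come from an infinite set $B\subset\mathbb N$. The relevant set is
\[E(B)=\{x\in\mathbb I\colon a_n(x)\in B\text{ for every }n,
\text{ and }a_n(x)\to\infty\},\]
and the answer involves the {\it exponent of convergence}
\[\tau(B)=\inf\Big\{t\geq0\colon\sum_{k\in B}k^{-t}<\infty\Big\}\in[0,1].\]
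Hirst obtained $\dim_HE(B)\leq\tau(B)/2$ in \cite[Corollary~1]{Hir73}.
The reverse inequality, which he conjectured, was proved by Cusick
\cite{Cus90} under a density condition on $B$, and by Wang and Wu
\cite[Theorem~1.1]{WW08} in general. Cao, Wang and Wu \cite{CWW13} carried
it over to infinite iterated function systems.

Forcing the partial quotients to grow fast can lower the dimension (see
\cite{Cus90,FWLT97,Luc97}). Takahasi \cite{Tak23} discovered that forcing
them to grow slowly cannot. The purpose of this paper is to give a simpler
proof of his result.

\begin{theorem}[Takahasi]\label{main}
Let $B\subset\mathbb N$ be infinite, and let
$f\colon\mathbb N\to[\min B,\infty)$ satisfy $f(n)\to\infty$ as
$n\to\infty$. Then the set
\[G(B,f)=\{x\in E(B)\colon a_n(x)\leq f(n)\text{ \rm for every }n\}\]
has Hausdorff dimension $\tau(B)/2$.
\end{theorem}

We include a proof of Hirst's upper bound, so the theorems of Good and of
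Wang and Wu are recovered along the way.

We know of three earlier methods for the lower bound. Takahasi
\cite{Tak23} cuts $B$ into finite blocks on which
$\sum k^{-\tau(B)+\epsilon}\geq1$, puts a weighted Bernoulli measure on
each block, and uses the Birkhoff and Shannon--McMillan--Breiman theorems
to extract many long words whose cylinders have similar lengths. Nakajima
and Takahasi \cite{NT1,NT2} keep these blocks, prove a distortion bound,
estimate a pressure function, and apply Bowen's formula for non-autonomous
systems due to Rempe-Gillen and Urba\'nski \cite{RU16}. Gonz\'alez Robert,
Hussain, Shulga and Takahasi \cite{GHST} have an elementary proof. They
establish a covering lemma in the style of Jarn\'ik for Cantor sets subject
to a separation condition and to an inequality between the lengths of
parent and child intervals, and then use bounded distortion in building
such a set. The papers \cite{GHST,NT1,NT2} also treat other expansions,
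which we do not consider.

These methods select blocks of digits by the size of a weighted sum, so the
digits in one block may differ widely in size. We select blocks of the form
$B\cap[N/2,N)$, by their cardinality. Then the uniform distribution on
single digits is already good enough. All cylinders of one generation carry
the same mass and have a common lower bound for their lengths, and an
interval shorter than that bound meets at most two of them. Section~2 fixes
notation, Section~3 finds the blocks, and Section~4 proves the theorem.

The individual ingredients have precedents. The lemma of Section~3 is a
form of the classical relation between the exponent of convergence and the
counting function (see \cite[Part~I, Chapter~3]{PS}). Partial quotients
confined to windows of bounded ratio appear in Fan, Liao, Wang and Wu
\cite[Lemma~3.2]{FLWW09}. From \cite{Tak23} we keep the plan of starting
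with the digit $\min B$, passing slowly through finite blocks of $B$, and
counting the equally weighted cylinders that meet a short interval. Our cap
$2^n$ on the digits plays the role of the subexponential growth condition
in \cite{NT1,RU16}. What we add is the observation that, with the present
blocks, this count is all that the lower bound requires.

\section{Notations}
We write $\#A$ for the cardinality of a set $A$ and $|J|$ for the length of
an interval $J$. Recall that $(a_n)_{n\geq1}\mapsto[a_1,a_2,\ldots]$ is a
continuous bijection from $\mathbb N^{\mathbb N}$ onto $\mathbb I$ (see
\cite{Khi64}).

For $k\in\mathbb N$ let $\phi_k(y)=1/(k+y)$. An {\it $n$-cylinder} is an
open interval of the form
\[I(a_1,\ldots,a_n)=\phi_{a_1}\circ\cdots\circ\phi_{a_n}((0,1)),
\qquad a_1,\ldots,a_n\in\mathbb N.\]
Each $x\in\mathbb I$ lies in $I(a_1(x),\ldots,a_n(x))$. The maps $\phi_k$
send $(0,1)$ injectively onto its disjoint subintervals
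$(\frac1{k+1},\frac1k)$, so for each $n$ the $n$-cylinders are pairwise
disjoint. Since $(k+1)^{-2}\leq|\phi_k'|\leq k^{-2}$ on $[0,1]$, the chain
rule and the mean value theorem give
\begin{equation}\label{length}
\prod_{i=1}^n(a_i+1)^{-2}\leq|I(a_1,\ldots,a_n)|\leq\prod_{i=1}^na_i^{-2}.
\end{equation}

\section{Restricted digits of comparable size}

\begin{lemma}\label{block}
Let $B\subset\mathbb N$ be infinite and let $0<s<\tau(B)/2$. Then
infinitely many $N\in\mathbb N$ satisfy
\begin{equation}\label{rich}
\#(B\cap[N/2,N))\geq2N^{2s}.
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there is $c>0$ such that $\#(B\cap[2^j,2^{j+1}))\leq c\,2^{2sj}$
for all $j\geq0$. For $t\in(2s,\tau(B))$ this gives
\[\sum_{k\in B}k^{-t}\leq c\sum_{j=0}^\infty2^{(2s-t)j}<\infty,\]
contrary to the definition of $\tau(B)$.
\end{proof}

\section{Proof of Theorem~\ref{main}}
The upper bound is the usual covering argument (cf.\ \cite{Goo41,Hir73}).
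Let $s>\tau(B)/2$. Then $S=\sum_{k\in B}k^{-2s}$ is finite, so there is $L$
with $\sum_{k\in B,\,k\geq L}k^{-2s}\leq1/2$. The set $E(B)$ is the union
of the sets
\[E_m=\{x\in E(B)\colon a_i(x)\geq L\text{ for all }i>m\},
\qquad m\in\mathbb N.\]
For $n>m$, cover $E_m$ by the $n$-cylinders that meet it. By
\eqref{length}, the $s$-th powers of their lengths add up to at most
$S^m2^{m-n}$, which tends to $0$ as $n\to\infty$. Thus every $E_m$ has zero
$s$-dimensional Hausdorff measure. Letting $s$ decrease to $\tau(B)/2$, we
get $\dim_HG(B,f)\leq\dim_HE(B)\leq\tau(B)/2$.

For the lower bound we may suppose that $\tau(B)>0$. We fix
$s\in(0,\tau(B)/2)$, and it remains to prove $\dim_HG(B,f)\geq s$.

By Lemma~\ref{block} and $f(n)\to\infty$, there is $n_0\in\mathbb N$ such
that for all $n>n_0$ we can define
\[N_n=\max\{N\in\mathbb N\colon N\text{ satisfies \eqref{rich} and }
N\leq\min\{f(n),2^n\}\},\]
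and for the same reasons $N_n\to\infty$. Put $B_n=B\cap[N_n/2,N_n)$ for
$n>n_0$. For $n\leq n_0$ put $B_n=\{\min B\}$ and $N_n=\min B+1$.

Choose $a_1,a_2,\ldots$ independently, with $a_n$ uniformly distributed on
$B_n$, and let $\mu$ be the distribution of $[a_1,a_2,\ldots]$. Every
outcome satisfies $a_n\in B$ and $a_n\leq f(n)$ for all $n$, as well as
$a_n\geq N_n/2\to\infty$. Hence $\mu(G(B,f))=1$. We claim that there are
$K,\delta>0$ such that
\begin{equation}\label{mass}
\mu(J)\leq K|J|^s\quad\text{for every closed interval $J$ with }
0<|J|<\delta.
\end{equation}
Granting this, any countable cover of $G(B,f)$ by such intervals $J_i$
satisfies $K\sum_i|J_i|^s\geq\sum_i\mu(J_i)\geq1$, and so
$\dim_HG(B,f)\geq s$. (This is the mass distribution principle
\cite[Chapter~4]{Fal}.)

To prove \eqref{mass}, put $r_n=(N_1\cdots N_n)^{-2}$, which decreases to
$0$. For each $n\geq n_0$, the measure $\mu$ is carried by the disjoint
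cylinders $I=I(a_1,\ldots,a_n)$ with $a_i\in B_i$ for all $i\leq n$. Since
$a_i+1\leq N_i$, it follows from \eqref{length} and \eqref{rich} that each
of them satisfies
\[|I|\geq r_n\qquad\text{and}\qquad
\mu(I)=\prod_{i=1}^n\frac1{\#B_i}\leq C\,2^{-n}r_n^s,\]
where $C=\prod_{i=1}^{n_0}(2N_i^{2s})$ accounts for the first $n_0$ digits.

Let $J$ be a closed interval with $0<|J|<r_{n_0}$, and take $n\geq n_0$
such that $r_{n+1}\leq|J|<r_n$. The above $n$-cylinders are longer than
$J$, so any of them that meets $J$ contains an endpoint of $J$. Therefore
at most two of them meet $J$, and
\[\mu(J)\leq2C\,2^{-n}r_n^s=2C\,2^{-n}N_{n+1}^{2s}\,r_{n+1}^s
\leq4C|J|^s,\]
because $2s<1$ and $N_{n+1}\leq2^{n+1}$. This proves \eqref{mass}, and
with it Theorem~\ref{main}. \qed

\end{document}
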